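\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,xcolor}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{proofclaim}
  {\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\lozenge$}}
  {\end{proof}}
\definecolor{maroon}{rgb}{0.7,0.1,0.25}
\newcommand{\defin}[1]{\emph{\textcolor{maroon}{#1}}}
\setlist[enumerate]{label=\textup{(\roman*)}}
\let\leq\leqslant
\let\geq\geqslant

\title[Planar graphs excluding a grid minor]
{A short proof of a treewidth bound for planar graphs excluding a grid minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cames van Batenburg, Claus, Joret, Petit, Raymond and Robinson (2026) proved
that excluding the $t\times t$ grid as a minor bounds the treewidth of a planar
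graph by $4t+4$. We give a short proof of their theorem, with the slightly
better bound $4t-2$.

Instead of building a tree-decomposition, we argue against a bramble. As a
result, only one deep part of the graph has to be cut off, and an ordinary
vertex cut given by Menger's theorem is enough to do so.
\end{abstract}

\maketitle

\section{Introduction}

Write $g(t)$ for the largest treewidth of a planar graph that does not have the
$t\times t$ grid as a minor. Robertson, Seymour and Thomas~\cite{RST} obtained
the bound $g(t)\leq 6t-5$. Grigoriev~\cite{Grigoriev} lowered it to $5t-6$, and
Gu and Tamaki~\cite{GT} to $\frac92t-\frac{11}2$. Recently, Cames van Batenburg,
Claus, Joret, Petit, Raymond and Robinson~\cite{CCJPRR} reached $4t+4$, and
remarked that a more technical version of their argument gives $4t+1$.

The purpose of this note is to give a short proof of their theorem. The additive
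constant improves along the way.

\begin{theorem}\label{thm:main}
Let $t$ be a positive integer. If $G$ is planar and the $t\times t$ grid is not
a minor of $G$, then the treewidth of $G$ is at most $4t-2$.
\end{theorem}

In the other direction, $g(t)\geq 2t-3$~\cite{GT}. Short proofs of linear upper
bounds were already known, but with larger leading constants: see
\cite{Grigoriev}, and the recent proof of $g(t)\leq 15t+O(1)$ by Hendrey,
Hickingbotham, Hodor and Wood~\cite{HHHW}.

Let us recall how the proof in~\cite{CCJPRR}, which builds on~\cite{GT}, goes.
Each part of the graph at depth more than $t$ from the outer face is surrounded
by a noose (a closed curve meeting the graph only in vertices) with fewer than
$t$ vertices. These nooses are chosen optimally and uncrossed, and one shows
that shortest paths to the outer face do not enter them. Their insides are
decomposed by induction. The shallow remainder is then given a
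tree-decomposition in which every noose lies in a bag. This last step refines
the tree--cotree construction of Robertson and Seymour~\cite{GM3} (see also
Eppstein~\cite{Eppstein}) by means of a necklace splitting argument.

We keep three ideas from these papers: the dichotomy between a cylindrical grid
and a small cut~\cite{GT}, the separators made of root paths in a shallow
tree~\cite{GM3}, and the necklace splitting~\cite{CCJPRR}, which is what
produces the constant $4$. We combine them with an extremal choice in the spirit
of the tangle argument of~\cite{RST}. Informally, we take a bramble of large
order, and a minimal subgraph that holds the bramble and is attached to the rest
of the graph at fewer than $t$ vertices, all on its outer face. A tree of height
$t$ divides this subgraph into one deep part and a cyclic sequence of sectors,
where no sector holds the bramble. Menger's theorem cuts off the deep part, and
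by minimality the piece cut off does not hold the bramble either. Adding up the
sectors in two batches gives a contradiction.

The saving comes from having only one deep part to consider. There is nothing to
uncross, and the cut is just a set of vertices, whose position relative to the
tree is irrelevant. Thus we need no nooses, no radial graph, no analysis of
shortest paths and no $2$-connectivity, and there is no tree-decomposition to
verify.

Two remarks are in order. First, apart from elementary plane topology, the only
results used without proof are Menger's theorem and the duality between
treewidth and brambles, both of which hold for all graphs. Second,
\cite{CCJPRR} also provides a polynomial-time algorithm, and a theorem on
tree-decompositions whose bags cover all faces. Our argument bypasses these and
does not reprove them.

Section~\ref{sec:prelim} collects standard tools. The sectors are constructed in
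Section~\ref{sec:sectors}, and Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and we follow Diestel~\cite{Diestel} for
terminology and basic facts on plane graphs. In particular, an $A$--$B$ path
meets $A$ exactly in its first vertex and $B$ exactly in its last.

\subsection{Brambles}

A \defin{bramble} in a graph $G$ is a family of nonempty connected vertex sets,
any two of which intersect or are joined by an edge. Its \defin{order} is the
least size of a vertex set meeting all its members.

\begin{theorem}[Seymour and Thomas~\cite{ST}; see~\cite{BD} for a short proof]
\label{thm:duality}
A graph of treewidth at least $w$ has a bramble of order greater than $w$.
\end{theorem}

Suppose that $G$ is connected and that $\mathcal B$ is a bramble in $G$ of order
greater than $w\geq2$. For $B\in\mathcal B$, let $E(B)$ be the set of edges with
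at least one end in $B$. A set $E\subseteq E(G)$ is \defin{big} if it contains
$E(B)$ for some $B\in\mathcal B$, and \defin{small} otherwise. Thus $E(G)$ is
big, and subsets of small sets are small. The \defin{boundary} $\partial E$ is
the set of vertices incident both with an edge in $E$ and with an edge in
$E(G)\setminus E$. The following properties are a variant of the tangle axioms
of~\cite{GM10}.

\begin{lemma}\label{lem:small}
In this setting:
\begin{enumerate}
\item\label{s:meet} a set of edges disjoint from a big set is small;
\item\label{s:edge} a set of at most one edge is small;
\item\label{s:union} if $E_1,\dots,E_n$ are small and
$|\partial E_1\cup\dots\cup\partial E_n|\leq w$, then $E_1\cup\dots\cup E_n$ is
small.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $E(B)\cap E(B')\neq\emptyset$ for all $B,B'\in\mathcal B$, which
gives~\ref{s:meet}. Some member of $\mathcal B$ avoids both ends of any given
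edge, so~\ref{s:edge} follows from~\ref{s:meet}. For~\ref{s:union}, take
$B\in\mathcal B$ avoiding every $\partial E_i$. As $B$ is connected, $E(B)$ is
contained in $E_i$ or disjoint from it, and the former is impossible since $E_i$
is small. So the union is disjoint from $E(B)$, and~\ref{s:meet} applies.
\end{proof}

\subsection{Layers and cylindrical grids}

As in Baker~\cite{Baker}, the \defin{layers} $L_1,L_2,\dots$ of a plane graph
$H$ are defined by peeling: $L_i$ is the set of vertices on the outer face of
$H_i:=H-(L_1\cup\dots\cup L_{i-1})$. They have two familiar properties.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L:face} If $i\geq2$, then each $v\in L_i$ shares a face of $H$ with
a vertex of an earlier layer.
\item\label{L:cycle} If $j>i$, then each $v\in L_j$ lies strictly inside a cycle
of $H[L_i]$.
\end{enumerate}
Indeed, if~\ref{L:face} failed, then the faces around $v$, which are bounded,
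would all still be faces of $H_i$, and $v$ would not be in $L_i$.
In~\ref{L:cycle}, the vertex $v$ lies in a bounded face of the subgraph that
bounds the outer face of $H_i$, and hence inside a cycle of that subgraph.

The \defin{$k\times h$ cylindrical grid} is the Cartesian product of a
$k$-vertex cycle and an $h$-vertex path. The next lemma is well known
(compare~\cite[Lemma~4.2]{GT}). We include the usual rerouting argument for
completeness.

\begin{lemma}\label{lem:cylinder}
Let $k\geq3$ and $h\geq2$. Suppose that a plane graph has disjoint cycles
$\Gamma_1,\dots,\Gamma_h$, each inside the previous one, and $k$ disjoint
$V(\Gamma_1)$--$V(\Gamma_h)$ paths. Then it has the $k\times h$ cylindrical grid
as a minor.
\end{lemma}

\begin{proof}
Delete vertices and edges, and contract edges, for as long as such cycles and
paths still exist. What remains is the union of the cycles and the paths. No
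edge lies on both a cycle and a path, as it could be contracted. Every vertex
lies on both, as otherwise an incident edge could be contracted. (Each cycle
keeps at least $k\geq3$ vertices, since it meets all the paths.)

Suppose that a path edge $e$ has both ends on $\Gamma_i$. Then $1<i<h$, and one
of the two cycles through $e$ in $\Gamma_i+e$ surrounds $\Gamma_{i+1}$. Using it
in place of $\Gamma_i$ lets us delete an edge, a contradiction. So every path
edge joins two consecutive cycles.

Call $v\in V(\Gamma_i)$ a \emph{peak} if it has two neighbors $u,u'$ on its path
that both lie on $\Gamma_{i-1}$. Suppose that there is a peak, and choose one
with $i$ minimum. Then $i\geq3$. The path $uvu'$ divides the inside of
$\Gamma_{i-1}$ into two parts, one of which contains $\Gamma_i-v$. Let $A$ be
the $u$--$u'$ path in $\Gamma_{i-1}$ that borders the other part. An inner
vertex of $A$ would have no neighbor on $\Gamma_i$, so it would be a peak on
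$\Gamma_{i-1}$. Hence $A$ is a single edge. Rerouting the path along $A$ lets us
delete $uv$, a contradiction.

As there are no peaks, each path meets each cycle exactly once. By planarity the
paths meet all the cycles in the same cyclic order, so we are left with the
cylindrical grid.
\end{proof}

\section{Dividing a plane graph into small sectors}\label{sec:sectors}

In this section, $G$ is a connected plane graph with a bramble of order greater
than $w\geq2$. Boundaries of edge sets are always taken in $G$. Given sets
$S_1,\dots,S_m$, we read indices modulo $m$ and write
\[
S_{a,b}:=S_a\cup S_{a+1}\cup\dots\cup S_{b-1},
\]
which is empty if $b\leq a$.

\begin{lemma}\label{lem:sectors}
Let $H$ be a connected subgraph of $G$ such that $E(H)$ is big. Let
$L_1,L_2,\dots$ be its layers, let $X:=\partial E(H)$, and let $h\geq1$ satisfy
$2h+|X|\leq w$. Then there are a set $K\subseteq V(H)$ lying in the interior of
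one face of $H[L_1\cup\dots\cup L_h]$, a partition of $E(H-K)$ into possibly
empty sets $E_1,\dots,E_m$, called \defin{sectors}, and vertex sets
$P_1,\dots,P_m$ of size at most $h$, such that:
\begin{enumerate}
\item\label{sec:one} each $E_a$ is small, and
$\partial E_a\subseteq X\cup P_a\cup P_{a+1}$;
\item\label{sec:two} if $a\leq b\leq a+m$, then every vertex incident both with
an edge in $E_{a,b}$ and with an edge in $E_{b,a+m}$ lies in $P_a\cup P_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex of $H$ \defin{shallow} if it is in $L_1\cup\dots\cup L_h$, and
\defin{deep} otherwise.

\medskip
\textbf{Step 1: Cutting along a tree.}
Put a new vertex $r$ in the outer face of $H$, and call it the \emph{hub} of
that face. As the hub of a bounded face, choose an incident vertex from the
earliest possible layer. By~\ref{L:face}, every shallow vertex $v$ is on a face
whose hub is $r$ or is in an earlier layer than $v$. Draw a new edge through one
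such face from $v$ to its hub, even if the two are already adjacent. The new
edges in each face form a star, so they can be drawn without crossings. Together
they form a tree $T$ on $r$ and the shallow vertices, rooted at $r$ and of
height at most $h$.

View the drawing on the sphere and cut the sphere open along $T$. The result is
a closed disk $\Delta$, whose boundary circle follows the walk around $T$. Each
visit of this walk to a vertex $v$ gives a point of the circle, called a
\defin{copy} of $v$. The deep vertices lie in the interior of $\Delta$, and each
edge of $H$ is drawn in $\Delta$, with its shallow ends at copies. For a copy
$p$ of $v$, let $P(p)$ be the set of vertices other than $r$ on the $v$--$r$
path in $T$. Thus $|P(p)|\leq h$.

\begin{claim}\label{cl:cut}
Let $\gamma$ be a simple curve that joins two distinct copies $p,q$ through the
interior of $\Delta$ and avoids the deep vertices. If each of the two closed
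disks into which $\gamma$ divides $\Delta$ contains an edge of $H$ incident with
$v$, then $v\in P(p)\cup P(q)$.
\end{claim}

\begin{proofclaim}
A deep vertex lies in only one of the two disks. So $v$ is shallow, and has a
copy on each of the two closed arcs of the circle between $p$ and $q$. The
copies of the descendants of $v$ in $T$, including $v$ itself, appear
consecutively around the circle. Therefore $p$ or $q$ is one of them.
\end{proofclaim}

\textbf{Step 2: Choosing the sectors.}
The edges of $H$ with two shallow ends are noncrossing chords of $\Delta$. They
divide $\Delta$ into regions. These regions are the nodes of a tree, with one
edge for each chord.

Consider a chord $e$ from $p$ to $q$, and let $E'$ and $E''$ be the sets of
edges of $H-e$ on its two sides. By Claim~\ref{cl:cut}, the boundaries of $E'$,
$E''$ and $\{e\}$ all lie in $X\cup P(p)\cup P(q)$, which has size at most $w$.
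Since $E(H)$ is big and $\{e\}$ is small, Lemma~\ref{lem:small}\ref{s:union}
shows that $E'$ or $E''$ is big. Orient the corresponding edge of the tree of
regions towards the big side. Having done this for all chords, let $F$ be a
region with no outgoing edge.

Let $K$ be the set of deep vertices in $F$. The interior of $F$ is connected and
avoids $H[L_1\cup\dots\cup L_h]$, so $K$ lies in one face of that graph. Let
$p_1,\dots,p_m$ be the copies on the border of $F$, in cyclic order, and let
$P_a:=P(p_a)$. From $p_a$ to $p_{a+1}$, the border of $F$ follows either the
circle or a chord. In the first case let $E_a:=\emptyset$. In the second, let
$E_a$ consist of that chord and all edges of $H$ on its side away from $F$. The
remaining edges of $H$ are exactly those with an end in $K$.

By the choice of $F$, each $E_a$ is disjoint from a big set, and so is small.
The rest of~\ref{sec:one} is Claim~\ref{cl:cut} applied to the chord.
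Property~\ref{sec:two} is vacuous if $b\in\{a,a+m\}$. Otherwise, it is
Claim~\ref{cl:cut} applied to a curve from $p_a$ to $p_b$ through $F$ that
avoids $K$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

As in~\cite{GT,CCJPRR}, we prove a statement about cylindrical grids, which
keeps the roles of the two dimensions apart.

\begin{theorem}\label{thm:technical}
Let $k\geq3$ and $h\geq2$. A planar graph without the $k\times h$ cylindrical
grid as a minor has treewidth less than
\[
w:=\max\{3h+k-1,\ 2h+2k-2\}.
\]
\end{theorem}

For $t\geq3$, Theorem~\ref{thm:main} follows by taking $k=h=t$: then $w=4t-1$,
and the cylindrical grid contains the $t\times t$ grid. For $t\leq2$, the graph
in Theorem~\ref{thm:main} has no cycle of length at least $4$, so its blocks
have at most three vertices and its treewidth is at most $2$.

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Suppose that $G$ is a counterexample, drawn in the plane. We may assume that $G$
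is connected. Using Theorem~\ref{thm:duality}, fix a bramble of order greater
than $w$.

Call a set $E\subseteq E(G)$ \defin{exposed} if $|\partial E|\leq k-1$ and every
vertex of $\partial E$ is on the outer face of the subgraph formed by $E$. The
set $E(G)$ is big and exposed. Let $H$ be the subgraph formed by an
inclusion-wise minimal big exposed set, and let $X:=\partial E(H)$. The edge set
of some component of $H$ is also big and exposed, so $H$ is connected. Apply
Lemma~\ref{lem:sectors} to $H$, and keep its notation. Note that
$X\subseteq L_1$ and $|X|\leq k-1$. We will reach a contradiction by showing
that $E(H)$ is small.

\medskip
\textbf{Step 1: Cutting off $K$.}
Let $N$ be the set of vertices of $H-K$ that are adjacent in $H$ to a vertex of
$K$. Suppose that $H-K$ has $k$ disjoint $L_1$--$N$ paths. Then
$K\neq\emptyset$. As $K$ lies in one face of $H[L_1\cup\dots\cup L_h]$,
property~\ref{L:cycle} gives, for each $i\leq h$, a cycle of $H[L_i]$ with all
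of $K$ strictly inside. These $h$ cycles are disjoint, and hence nested. Each of
the $k$ paths meets all of them, since it starts on the outer face and ends next
to $K$. Lemma~\ref{lem:cylinder} now gives the excluded minor.

So, by Menger's theorem, some set $C\subseteq V(H-K)$ with $|C|\leq k-1$ meets
all $L_1$--$N$ paths in $H-K$. Choose $C$ inclusion-wise minimal. Let $Y$ be the
set of vertices in components of $H-C$ that do not meet $L_1$, and let $M$ be
the set of edges of $H$ with an end in $Y$. Then $K\subseteq Y$, and therefore
\begin{equation}\label{eq:cover}
E(H)=M\cup E_1\cup\dots\cup E_m.
\end{equation}

\begin{claim}\label{cl:M}
$\partial M\subseteq C$, and $M$ is small.
\end{claim}

\begin{proofclaim}
The subgraph $H'$ formed by $M$ has all its vertices in $Y\cup C$. Since $Y$
avoids $X\subseteq L_1$, every edge of $G$ with an end in $Y$ belongs to $M$.
Hence $\partial M\subseteq C$. By the minimality of $C$, each $c\in\partial M$
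is reached from $L_1$ by a path of $H$ that meets $C$ only in $c$. This path
avoids $Y$, so it meets $H'$ only in $c$, and thus $c$ is on the outer face of
$H'$. So $M$ is exposed. Also $M\neq E(H)$, because an edge on the outer face of
$H$ has no end in $Y$. By the choice of $H$, the set $M$ is small.
\end{proofclaim}

\textbf{Step 2: Adding up consecutive sectors.}
Partition $X$ into possibly empty sets $X_1,\dots,X_m$ as follows. Put each
vertex in a set $X_a$ such that it is incident with an edge in $E_a$, or in
$X_1$ if there is no such $a$. Partition $C$ into $C_1,\dots,C_m$ by the same
rule. For $a\leq b\leq a+m$, let $R(a,b):=E_{a,b}\setminus M$. Then
\begin{equation}\label{eq:boundaries}
\partial E_a\subseteq P_a\cup P_{a+1}\cup X_a
\quad\text{and}\quad
\partial R(a,b)\subseteq P_a\cup P_b\cup X_{a,b}\cup C_{a,b}.
\end{equation}
To see the second inclusion, let $v\in\partial R(a,b)$ be outside $P_a\cup P_b$.
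By Lemma~\ref{lem:sectors}\ref{sec:two}, all sectors with an edge at $v$ are
among $E_a,\dots,E_{b-1}$. So by~\eqref{eq:cover}, an edge at $v$ that is not in
$R(a,b)$ is outside $H$ or in $M$. In the first case $v\in X$, and hence
$v\in X_{a,b}$. In the second, $v\in\partial M\subseteq C$, and hence
$v\in C_{a,b}$. Similarly, a vertex of $\partial E_a$ outside $P_a\cup P_{a+1}$
is in $X$ by Lemma~\ref{lem:sectors}\ref{sec:one}, and has no edge in another
sector, so it is in $X_a$.

Call a pair $(a,b)$ with $a\leq b\leq a+m$ \defin{light} if
\[
|X_{a,b}|+|C_{a+1,b}|\leq k-1.
\]
Note that $C_a$ is not counted.

\begin{claim}\label{cl:light}
If $(a,b)$ is light, then $R(a,b)$ is small.
\end{claim}

\begin{proofclaim}
We use induction on $b-a$. If $a=b$, then $R(a,b)$ is empty. Otherwise $(a+1,b)$
is light, so $R(a+1,b)$ is small. The sector $E_a$ is small too.
By~\eqref{eq:boundaries}, the boundaries of these two sets lie in
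\[
P_a\cup P_{a+1}\cup P_b\cup X_{a,b}\cup C_{a+1,b},
\]
which has size at most $3h+k-1\leq w$. By Lemma~\ref{lem:small}\ref{s:union},
$E_a\cup R(a+1,b)$ is small, and hence so is its subset $R(a,b)$.
\end{proofclaim}

\textbf{Step 3: Splitting the necklace.}
Make a circular necklace with a blue bead for each vertex of $C$ and a red bead
for each vertex of $X$, arranged in blocks in the order
\[
C_1,\ X_1,\ C_2,\ X_2,\ \dots,\ C_m,\ X_m.
\]
(A vertex of $C\cap X$ gets two beads.) Add extra blue beads to the block of
$C_1$ until there are exactly $2k$ beads. There are $k$ pairs of opposite beads
and at most $k-1$ red beads, so some two opposite beads are both blue. Say they
are in the blocks of $C_i$ and $C_j$, where $1\leq i\leq j\leq m$. Removing them
leaves two strings of $k-1$ beads. One string contains the beads of $X_{i,j}$
and $C_{i+1,j}$, and the other contains those of $X_{j,i+m}$ and $C_{j+1,i+m}$.
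Thus $(i,j)$ and $(j,i+m)$ are both light.

By~\eqref{eq:cover} and Claims~\ref{cl:M} and~\ref{cl:light},
\[
E(H)=M\cup R(i,j)\cup R(j,i+m)
\]
is a union of three small sets. By Claim~\ref{cl:M} and~\eqref{eq:boundaries},
their boundaries lie in $P_i\cup P_j\cup X\cup C$, which has size at most
$2h+2k-2\leq w$. So $E(H)$ is small by Lemma~\ref{lem:small}\ref{s:union}, a
contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baker}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{J. ACM} 41 (1994), 153--180.

\bibitem{BD}
P.~Bellenbaum and R.~Diestel.
Two short proofs concerning tree-decompositions.
\emph{Combin. Probab. Comput.} 11 (2002), 541--547.

\bibitem{CCJPRR}
W.~Cames van Batenburg, Q.~Claus, G.~Joret, R.~Petit, J.-F. Raymond and
E.~Robinson.
An improved bound on the treewidth of planar graphs excluding a grid minor.
arXiv:2609.15596, 2026.

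\bibitem{Diestel}
R.~Diestel.
\emph{Graph Theory}, fifth edition. Springer, 2017.

\bibitem{Eppstein}
D.~Eppstein.
Diameter and treewidth in minor-closed graph families.
\emph{Algorithmica} 27 (2000), 275--291.

\bibitem{Grigoriev}
A.~Grigoriev.
Tree-width and large grid minors in planar graphs.
\emph{Discrete Math. Theor. Comput. Sci.} 13(1) (2011), 13--20.

\bibitem{GT}
Q.-P. Gu and H.~Tamaki.
Improved bounds on the planar branchwidth with respect to the largest grid minor
size.
\emph{Algorithmica} 64 (2012), 416--453.

\bibitem{HHHW}
K.~Hendrey, R.~Hickingbotham, J.~Hodor and D.~R. Wood.
Optimal tree-decompositions with bags of bounded pathwidth.
arXiv:2607.27601, 2026.

\bibitem{GM3}
N.~Robertson and P.~D. Seymour.
Graph minors. III. Planar tree-width.
\emph{J. Combin. Theory Ser. B} 36 (1984), 49--64.

\bibitem{GM10}
N.~Robertson and P.~D. Seymour.
Graph minors. X. Obstructions to tree-decomposition.
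\emph{J. Combin. Theory Ser. B} 52 (1991), 153--190.

\bibitem{RST}
N.~Robertson, P.~D. Seymour and R.~Thomas.
Quickly excluding a planar graph.
\emph{J. Combin. Theory Ser. B} 62 (1994), 323--348.

\bibitem{ST}
P.~D. Seymour and R.~Thomas.
Graph searching and a min-max theorem for tree-width.
\emph{J. Combin. Theory Ser. B} 58 (1993), 22--33.

\end{thebibliography}

\end{document}
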